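\documentclass{amsart}

\usepackage{amsmath,amssymb}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oP}{\mathring{P}}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Contact structures on principal torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\leq 2$, the tangent bundle of a closed manifold $B$ decides
whether $B\times T^k$ carries a $T^k$-invariant contact structure. We
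prove that this flexibility ends at $k=3$. For $k\geq 3$, such a
structure forces $B$ to have the integral cohomology ring and, if $B$ is
simply connected, the real homotopy type of $\partial(P\times D^k)$ for
a Liouville domain~$P$. Conversely, every principal $T^k$-bundle over
such a boundary carries an invariant contact structure. The obstruction
comes from holomorphic curves. It shows that there is no existence
$h$-principle for contact structures invariant under a free torus
action, even when the topological conditions found by Lutz are
satisfied.
\end{abstract}

\maketitle

\section{Introduction}
The question which principal torus bundles carry an invariant contact
structure goes back to Lutz~\cite{lutz79}. He showed that such a
structure on a $T^k$-bundle equips the base $B$ with a \emph{knotted
fibration}, that is, an open book whose pages are parametrised
by~$S^{k-1}$. The extreme case where the pages are $0$-dimensional is
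part of Lerman's classification~\cite{lerm03} of toric contact manifolds.

For small $k$ the existence problem has turned out to be flexible. Ding
and Geiges~\cite{dige12} characterised the circle bundles with an
invariant contact structure by a symplectic splitting of the base, and
deduced that a structure on the trivial bundle yields one on all
bundles. By Breen~\cite{bree24}, every stably almost complex manifold of
even dimension splits into two Weinstein domains as required. For $k=2$,
the construction of Bourgeois~\cite{bour02} and the theorem of Borman,
Eliashberg and Murphy~\cite{bem15} likewise leave no obstruction beyond
the tangent bundle (Proposition~\ref{prop:two}).

In this paper we show that the problem becomes rigid for $k\geq 3$, and
we determine, up to cohomology and in terms of Liouville domains, the
bases over which all $T^k$-bundles carry an invariant contact structure.
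The evident examples are the manifolds $\partial(P\times D^k)$ with $P$
a Liouville domain (Proposition~\ref{prop:model}). Our main result
(Theorem~\ref{thm:main}) says that any $B$ for which $B\times T^k$ has
an invariant contact structure has the cohomology ring of one of these
examples. If $B$ is simply connected, it also has the same real homotopy
type. There is no hypothesis on the dimension, the Chern classes, or the
fillability of the contact structure.

The obstruction cannot be read off from Lutz's fibration. In
Section~\ref{subsection:bundle} we describe, for each $l\geq 2$, a
knotted fibration of $\CP^{2l-1}$ over $S^2$ with contact binding and
symplectic pages. It comes from an invariant contact structure on a
nontrivial $T^3$-bundle, and from an invariant almost contact structure
on the trivial one. Yet $\CP^{2l-1}\times T^3$ has no invariant contact
structure at all. So the existence theorem of~\cite{bem15} has no
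analogue for free $T^3$-actions, in arbitrarily high dimensions, and
existence depends on the bundle, which it does not for $k=2$. In
Section~\ref{subsection:six} we obtain a classification up to
diffeomorphism for a class of $6$-dimensional bases.

The proof uses holomorphic sections of the fibration over~$S^2$. This
tool is due to Seidel~\cite{seid97}. For closed fibres, Lalonde, McDuff
and Polterovich~\cite{lmp99} used it to split rational cohomology
additively, and McDuff~\cite{mcdu00} obtained multiplicative splittings
under assumptions on Gromov--Witten invariants; see also~\cite{lamc03}.
We need a multiplicative splitting over $\Z$, and at the level of
differential forms, that extends across the binding. We get it by
treating the space of sections as a manifold that dominates the page, in
the manner of the Eliashberg--Floer--McDuff theorem~\cite{mcdu91},
cf.~\cite{bgz19}.

This falls short of a full solution of Lutz's problem. We do not
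determine the diffeomorphism type of $B$ in general, and for $k\geq 3$
we have no existence criterion for an individual nontrivial bundle. Nor
do we address structures transverse to the orbits, whose existence for
$k=1$ is the open existence problem for closed symplectic manifolds.

\section{Conventions}
\label{section:conventions}
Let $\pi\co M\rightarrow B$ be a principal $T^k$-bundle, $k\geq 2$, over
a closed, connected manifold, with $\dim M=2n+1$. We write
\[ \dim B=2p+k-1,\qquad n=p+k-1, \]
and we assume $p\geq 1$; the value $p=0$ is the toric case. Contact
structures are cooriented. We do not prescribe an orientation of~$M$.

Fix a connection $\psi=(\psi_1,\dots,\psi_k)$, with curvature
$F=\rmd\psi$ regarded as an $\R^k$-valued $2$-form on~$B$. On the
trivial bundle we always take $\psi=\rmd\theta$, so that $F=0$. By
averaging, an invariant contact structure is the kernel of an invariant
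form
\[ \alpha=\beta+\langle u,\psi\rangle, \]
where $\beta$ is a $1$-form on $B$ and $u\co B\rightarrow\R^k$ is a
smooth map.

A \emph{Liouville domain} is a compact manifold $P$ with a $1$-form
$\lambda$ such that $\rmd\lambda$ is symplectic and the vector field $Z$
given by $i_Z\rmd\lambda=\lambda$ points outwards along~$\partial P$.
The boundary may be disconnected. We write $\oP$ for the interior
of~$P$. Corners of products are understood to be rounded. Unless stated
otherwise, cohomology has coefficients in an arbitrary commutative ring
with unit, and $H_c^*$ denotes cohomology with compact supports.

\section{Knotted fibrations}
\label{section:fibration}
Given $\beta$ and $u$, set
\[ \Gamma:=u^{-1}(0),\qquad
q:=u/|u|\co B\setminus\Gamma\longrightarrow S^{k-1}. \]
The topological part of the following lemma is due to
Lutz~\cite{lutz79}. For its symplectic part compare \cite{dige12} for
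$k=1$ and \cite{giro20,lmn19} for $k=2$.

\begin{lem}
\label{lem:contact}
The form $\alpha$ is a contact form if and only if
\begin{enumerate}
\item[(i)] $0$ is a regular value of $u$, and $\beta_0:=\beta|_{T\Gamma}$
is a contact form on~$\Gamma$;
\item[(ii)] $q$ is a submersion, and
$\omega:=\rmd(\beta/|u|)+\langle q,F\rangle$ is symplectic on its fibres.
\end{enumerate}
\end{lem}

\begin{proof}
In a form of top degree on $M$, only terms containing each $\psi_i$ can
be nonzero. At a point of $\Gamma$ we have $\alpha=\beta$ and
$\rmd\alpha=\rmd\beta+\sum\rmd u_i\wedge\psi_i$. Up to a nonzero
constant, $\alpha\wedge(\rmd\alpha)^n$ therefore equals
\[ \psi_1\wedge\dots\wedge\psi_k\wedge\rmd u_1\wedge\dots\wedge\rmd u_k
\wedge\beta\wedge(\rmd\beta)^{p-1}. \]
This gives~(i). Away from $\Gamma$ we use $\alpha'=\alpha/|u|$, for which
$\rmd\alpha'=\omega+\sum\rmd q_i\wedge\psi_i$. Since
$\rmd q_1\wedge\dots\wedge\rmd q_k=0$, the form
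$\alpha'\wedge(\rmd\alpha')^n$ is a nonzero constant multiple of
\[ \psi_1\wedge\dots\wedge\psi_k\wedge q^*\mathrm{vol}_{S^{k-1}}
\wedge\omega^p. \]
This gives~(ii).
\end{proof}

Suppose that $\alpha$ is a contact form. For small $\delta>0$ we identify
$\{|u|\leq\delta\}$ with $\Gamma\times D^k_{\delta}$ in such a way that
$u$ is the second projection. By Ehresmann's theorem, $q$ is a locally
trivial fibration, and it is a product near~$\Gamma$.

\begin{defn}
We call $\Gamma$ the \emph{binding}. For $v\in S^{k-1}$, the compact
$2p$-manifold $q^{-1}(v)\cup\Gamma$ with boundary $\Gamma$ is the
\emph{page} over~$v$. We write $i\co P\rightarrow B$ for the inclusion of
the page over $v_0=(1,0,\dots,0)$.
\end{defn}

The complement of $\Gamma$ is connected. So for $k\geq 3$, when
$S^{k-1}$ is simply connected, the pages are connected. With
$t:=-\log|u|$, a punctured neighbourhood of $\Gamma$ takes the form
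$[t_0,\infty)\times\Gamma\times S^{k-1}$.

\begin{lem}
\label{lem:end}
If $M=B\times T^k$, then $\Gamma\neq\emptyset$, and there is a $1$-form
$\lambda$ on $B\setminus\Gamma$ such that $\rmd\lambda$ is symplectic on
the fibres of $q$ and, for some $t_1>t_0$,
\[ \lambda=\rme^t\beta_0\quad\text{on}\quad
N:=[t_1,\infty)\times\Gamma\times S^{k-1}. \]
In particular, $P$ is diffeomorphic to a Liouville domain.
\end{lem}

\begin{proof}
Since $F=0$, the fibres of $q$ are exact symplectic manifolds of positive
dimension. They cannot be closed, so $\Gamma\neq\emptyset$.

Pull $\beta_0$ back to $\Gamma\times D^k_{\delta}$. The difference
$\beta-\beta_0$ vanishes on $T\Gamma$, so it can be written as
$\sum(u_i\gamma_i+b_i\,\rmd u_i)$ with smooth $1$-forms $\gamma_i$ and
smooth functions~$b_i$. Substituting $u=\rme^{-t}q$ we find
\[ \beta/|u|=\rme^t\beta_0+\gamma,\qquad
\gamma=\sum\bigl(q_i\gamma_i+b_i(\rmd q_i-q_i\,\rmd t)\bigr). \]
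Both $\gamma$ and $\rmd\gamma$ are bounded in a product metric. Let
$\chi\co\R\rightarrow[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and
to $0$ on $[0,\infty)$. Define $\lambda$ by replacing $\gamma$ with
$\chi(t-t_1)\gamma$. On $\{t\geq t_1-1\}$ we have
\[ \rme^{-t}\rmd\lambda=\rmd t\wedge\beta_0+\rmd\beta_0+O(\rme^{-t_1}), \]
which is nondegenerate on the fibres if $t_1$ is large.
\end{proof}

Next we record what topology alone says about the cohomology of~$B$.
Choose a map $D^{k-1}\rightarrow S^{k-1}$ that collapses the boundary to
$v_0$ and is a diffeomorphism from the interior to the complement
of~$v_0$. Trivialise the pull-back of $q$ as $\oP\times D^{k-1}$,
compatibly with the product structure near $\Gamma$, and by the identity
over one point $d_0\in\partial D^{k-1}$. This identifies $B\setminus P$
with $\oP\times\Int D^{k-1}$. Writing $\mu$ for the generator of
$H_c^{k-1}(\Int D^{k-1})$, we obtain the exact sequence
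\begin{equation}
\label{eqn:sequence}
\cdots\longrightarrow H_c^*(\oP)\mu\stackrel{j}{\longrightarrow}H^*(B)
\stackrel{i^*}{\longrightarrow}H^*(P)\longrightarrow\cdots
\end{equation}
of the pair $(B,P)$. Let
\[ R_k(P):=H^*(P)\oplus H_c^*(\oP)\mu \]
be the graded commutative ring in which $H^*(P)$ is a subring, acting on
the second summand by the cup product, and the second summand has zero
multiplication.

\begin{lem}
\label{lem:ring}
If there is a homomorphism of graded rings
$\sigma\co H^*(P)\rightarrow H^*(B)$ with $i^*\sigma=\id$, then
$\sigma\oplus j\co R_k(P)\rightarrow H^*(B)$ is a ring isomorphism.
\end{lem}

\begin{proof}
The map is bijective by~\eqref{eqn:sequence}. For $x\in H^*(B)$, the
pull-back of $x$ to $\oP\times D^{k-1}$ is determined by its restriction
$i^*x$ to $\oP\times\{d_0\}$. Hence
$x\cdot j(y\mu)=j\bigl((i^*x)\,y\mu\bigr)$. As $i^*j=0$, this also shows
that the image of $j$ has zero multiplication.
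\end{proof}

This lemma holds for any smooth knotted fibration. It applies whenever
the fibration is a product, compatibly with its structure near $\Gamma$,
since $B$ then retracts onto the page. In particular,
\[ H^*\bigl(\partial(P\times D^k)\bigr)\cong R_k(P). \]

\section{Constructing invariant contact structures}
\label{section:construct}
We begin by extending to tori the observation of Ding and Geiges that
the trivial bundle is the hardest case.

\begin{lem}
\label{lem:all}
If $B\times T^k$ carries an invariant contact structure, then so does
every principal $T^k$-bundle over~$B$.
\end{lem}

\begin{proof}
Let $\beta+\langle u,\rmd\theta\rangle$ be a contact form, and set
$\alpha_K=K\beta+\langle u,\psi\rangle$ on the given bundle. With
$\eta=\sum\rmd u_i\wedge\psi_i$ and
$\omega_K=K\,\rmd\beta+\langle u,F\rangle$ we have
\[ \alpha_K\wedge(\rmd\alpha_K)^n=
\tbinom{n}{k-1}\langle u,\psi\rangle\wedge\eta^{k-1}\wedge\omega_K^p
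+\tbinom{n}{k}K\beta\wedge\eta^k\wedge\omega_K^{p-1}. \]
This is a polynomial of degree $p$ in~$K$. Its leading coefficient is the
contact volume form of the trivial bundle, with $\psi$ in place
of~$\rmd\theta$. So $\alpha_K$ is a contact form for large~$K$.
\end{proof}

\begin{prop}
\label{prop:model}
If $P$ is a Liouville domain, then every principal $T^k$-bundle over
$\partial(P\times D^k)$ carries an invariant contact structure. On the
trivial bundle it can be chosen Liouville fillable.
\end{prop}

\begin{proof}
Let $\widehat{P}=P\cup([0,\infty)\times\partial P)$ be the completion,
with $Z=\partial_t$ on the end. Choose a proper smooth function $h$ on
$\widehat{P}$ that vanishes on $P$ and is a function of $t$ with $h'>0$
for $t>0$. The Liouville vector field $Z+\sum u_i\partial_{u_i}$ of
$\lambda+\langle u,\rmd\theta\rangle$ on $\widehat{P}\times\R^k\times T^k$
is outwardly transverse to
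\[ \{h+|u|^2=1\}=\partial(P\times D^k)\times T^k. \]
Now apply Lemma~\ref{lem:all}.
\end{proof}

For $k=2$ there are many more examples. The following is a combination
of known results, which we state for comparison.

\begin{prop}
\label{prop:two}
A principal $T^2$-bundle over $B$ carries an invariant contact structure
if and only if $B$ is almost contact.
\end{prop}

\begin{proof}
A closed almost contact manifold $B$ has a contact
structure~\cite{bem15}, and then $B\times T^2$ has an invariant
one~\cite{bour02}. Lemma~\ref{lem:all} takes care of the other bundles.
Conversely, an invariant contact structure on $M$ gives an invariant
complex structure on $TM\oplus\R$, hence a complex structure on
$TB\oplus\R^3$. The stabilisation map from
$\mathrm{SO}(2p+2)/\mathrm{U}(p+1)$ to $\mathrm{SO}/\mathrm{U}$ is
$(2p+1)$-connected, and $\dim B=2p+1$. So $TB\oplus\R$ is complex.
\end{proof}

\section{Rigidity in rank at least three}
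\label{section:rigidity}
We now show that for $k\geq 3$ cohomology does not distinguish an
arbitrary base from those in Proposition~\ref{prop:model}.

\begin{thm}
\label{thm:main}
Let $k\geq 3$, and suppose that $B\times T^k$ carries an invariant
contact structure. Its page $P$ is diffeomorphic to a Liouville domain,
and the following holds.
\begin{enumerate}
\item[(a)] For any ring of coefficients, $i^*\co H^*(B)\rightarrow H^*(P)$
has a multiplicative right inverse, and there is a ring isomorphism
\[ H^*(B)\cong H^*\bigl(\partial(P\times D^k)\bigr). \]
\item[(b)] If $B$ is simply connected, it has the real homotopy type of
$\partial(P\times D^k)$.
\end{enumerate}
\end{thm}

Statement (b) means that the two de~Rham algebras are connected by a
chain of quasi-isomorphisms. For $k=3$ we prove this without any
assumption on the fundamental group.

Until further notice let $k=3$. Take $\lambda$ and $N$ from
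Lemma~\ref{lem:end}, and write $V=\ker Tq$ for the vertical bundle over
$B\setminus\Gamma$. We consider almost complex structures $J$ on
$B\setminus\Gamma$ with the following properties:
\begin{itemize}
\item $q\co B\setminus\Gamma\rightarrow S^2$ is holomorphic, and $J|_V$
is compatible with~$\rmd\lambda$;
\item on $N$, the structure $J$ is the product of the complex structure of
$S^2$ and a $t$-invariant structure on $[t_1,\infty)\times\Gamma$ that
preserves $\ker\beta_0$ and sends $\partial_t$ to the Reeb vector field
of~$\beta_0$.
\end{itemize}
To find such a $J$, choose it on $V$ and lift the complex structure of
$S^2$ to the $\rmd\lambda$-orthogonal complement of~$V$. A section of $q$
of the form $v\mapsto(t,x,v)\in N$ is holomorphic; we call it
\emph{constant}.

\begin{lem}
\label{lem:moduli}
For a suitable $J$, the space $\MM$ of holomorphic sections
$w\co S^2\rightarrow B\setminus\Gamma$ with $c_1(w^*V)=0$ is an
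orientable manifold of dimension~$2p$. The sections that meet
$\{t>t_1\}$ are constant. They form an open subset
$(t_1,\infty)\times\Gamma$ of $\MM$ with compact complement.
\end{lem}

\begin{proof}
On $N$ we have $-\rmd(\rmd\rme^t\circ J)=\rmd\lambda$, so $\rme^t\circ w$
is subharmonic wherever a holomorphic section $w$ lies in~$N$. If $w$
meets $\{t>t_1\}$, this function attains its maximum there. By the strong
maximum principle, $w$ lies entirely in~$N$. A holomorphic section in $N$
projects to a holomorphic sphere in the exact symplectic manifold
$[t_1,\infty)\times\Gamma$, so it is constant.

At a constant section, the linearised Cauchy--Riemann operator is the
standard one on a trivial bundle over~$S^2$. It is surjective, and its
kernel is the tangent space to the family of constant sections. All
other holomorphic sections meet the open set $B\setminus(\Gamma\cup N)$.
We may replace $J$ by $J+A\circ Tq$, where $A\co q^*TS^2\rightarrow V$ is
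complex antilinear and vanishes on~$N$. For generic $A$, all holomorphic
sections meeting that open set are regular. This is the usual
transversality theorem for sections, see \cite[Section~2.1]{seid03} or
\cite[Section~8.3]{mcsa12}: an element of the cokernel that annihilates
all variations of $A$ vanishes on an open subset of $S^2$, hence
everywhere. So $\MM$ is a manifold of dimension $2p+2c_1(w^*V)=2p$. It is
oriented by deforming the linearised operators to complex linear ones
\cite[Section~3.2]{mcsa12}.

Let $\omega_0$ be an area form on $S^2$ of total area~$1$. Since $J$ is
tame on the fibres and a product outside a compact set, the form
$\rmd\lambda+Cq^*\omega_0$ tames $J$ for large~$C$. By Stokes's theorem,
every holomorphic section has energy~$C$. Consider a sequence in $\MM$
of sections that avoid $\{t>t_1\}$, and so stay in a compact set. If
their derivatives were unbounded, rescaling and removal of singularities
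would produce a nonconstant holomorphic sphere
\cite[Section~4.2]{mcsa12}. As $q\circ w=\id$, this sphere would lie in a
fibre of $q$, where $J$ is tamed by an exact form. This is impossible. By
elliptic regularity a subsequence converges in~$C^{\infty}$.
\end{proof}

Evaluation at $v_0$ defines a proper map
\[ \ev\co\MM\longrightarrow\oP, \]
which is a diffeomorphism over the nonempty end $\{t>t_1\}$. Since $\oP$
is connected, we can orient $\MM$ so that $\ev$ has degree one. Let
$\ev_!\co H_c^*(\MM)\rightarrow H_c^*(\oP)$ be the degree-preserving map
that corresponds to $\ev_*$ under Poincar\'e duality. It satisfies
\begin{equation}
\label{eqn:umkehr}
\ev_!\,\ev^*=\id\ \text{ on }H_c^*(\oP),\qquad
\ev_!(\ev^*a\cdot y)=a\cdot\ev_!y\ \text{ for }a\in H^*(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=3$]
The end $(t_1,\infty)\times\Gamma\times S^2$ of $\MM\times S^2$ is a
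punctured neighbourhood of $\Gamma$ in~$B$. Filling in $\Gamma$ we obtain
a closed manifold
\[ B':=(\MM\times S^2)\cup\Gamma \]
with a product knotted fibration. The map $(w,v)\mapsto w(v)$ extends to
a smooth map $f\co B'\rightarrow B$ that is the identity near $\Gamma$
and sends pages to pages.

(a) By Lemma~\ref{lem:ring}, projection onto the page identifies the ring
$H^*(B')$ with $H^*(\MM)\oplus H_c^*(\MM)\mu$. For $x\in H^*(B)$ we can
thus write
\[ f^*x=\ev^*i^*x+y(x)\mu,\qquad y(x)\in H_c^{*-2}(\MM). \]
Set $Dx:=\ev_!\,y(x)$. The map $f^*$ is multiplicative and $\mu$ has even
degree, so \eqref{eqn:umkehr} gives
\[ D(xx')=i^*x\cdot Dx'+Dx\cdot i^*x'. \]
In other words,
\[ \Phi\co H^*(B)\longrightarrow R_3(P),\qquad
\Phi(x)=i^*x+(Dx)\mu, \]
is a ring homomorphism.

On the complements of the pages over $v_0$, the map $f$ takes the form
\[ \MM\times\Int D^2\longrightarrow\oP\times\Int D^2,\qquad
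(w,d)\longmapsto(\ev_d(w),d). \]
Here $\ev_d$ is defined for all $d$ in the closed disc, it is the
identity on the end, and $\ev_{d_0}=\ev$. This map is therefore properly
homotopic to $\ev\times\id$. It follows that
$f^*j(y\mu)=(\ev^*y)\mu$, and hence $Dj(y\mu)=y$ by~\eqref{eqn:umkehr}.

So $j$ is injective, and \eqref{eqn:sequence} breaks up into short exact
sequences. The map $\Phi$ induces the identity on the subgroup
$H_c^*(\oP)\mu$ and on the quotient $H^*(P)$. Thus $\Phi$ is an
isomorphism, and $\sigma:=\Phi^{-1}|_{H^*(P)}$ is a multiplicative right
inverse of~$i^*$.

(b) We realise $\Phi$ by a morphism of commutative differential graded
algebras over~$\R$. Write $\Omega_b$ for the forms on $\oP$ or $\MM$ that
are pulled back from $\Gamma$ near infinity; these compute ordinary
cohomology. Write $\Omega_c$ for forms with compact support. Represent
$\mu$ by a $2$-form on $S^2$ that vanishes near~$v_0$. Then we have
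quasi-isomorphisms
\begin{align*}
A':=\Omega_b(\MM)\oplus\Omega_c(\MM)\mu&\longrightarrow\Omega(B'),\\
A_0:=\Omega_b(\oP)\oplus\Omega_c(\oP)\mu&\longrightarrow
\Omega\bigl(\partial(P\times D^3)\bigr).
\end{align*}

Let $\varphi\co S\rightarrow\Omega(B)$ be a Sullivan model. Morphisms out
of $S$ lift through quasi-isomorphisms up to homotopy, uniquely up to
homotopy, and their homotopies lift through surjections; these are the
standard properties of a cofibrant algebra,
cf.~\cite[Sections~12 and~14]{fht01}. Lift $i^*\varphi$ to
$\rho\co S\rightarrow\Omega_b(\oP)$, and lift $f^*\varphi$ to a morphism
$S\rightarrow A'$. The first component of the latter is homotopic to
$\ev^*\rho$. Since $A'\rightarrow\Omega_b(\MM)$ is onto, we may assume
that the two are equal. The morphism $S\rightarrow A'$ then has the form
\[ x\longmapsto\ev^*\rho(x)+Y(x)\mu. \]

Let $\mathcal{D}_c(\oP)$ be the complex of compactly supported currents,
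graded like forms. The push-forward
$\ev_*\co\Omega_c(\MM)\rightarrow\mathcal{D}_c(\oP)$ is a chain map, it
is linear over $\Omega_b(\oP)$, and it induces~$\ev_!$. Hence
\[ S\longrightarrow A_1:=\Omega_b(\oP)\oplus\mathcal{D}_c(\oP)\mu,\qquad
x\longmapsto\rho(x)+\bigl(\ev_*Y(x)\bigr)\mu, \]
is a morphism of differential graded algebras, where the second summand
of $A_1$ has zero multiplication. It induces $\Phi$, so it is a
quasi-isomorphism. The same is true of the inclusion
$A_0\rightarrow A_1$, and we obtain the chain
\[ \Omega(B)\longleftarrow S\longrightarrow A_1\longleftarrow A_0
\longrightarrow\Omega\bigl(\partial(P\times D^3)\bigr).\qedhere \]
\end{proof}

The general case follows by forgetting part of the symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k>3$]
Regard $B\times T^k$ as the trivial $T^3$-bundle over
$B_1:=B\times T^{k-3}$. The role of $u$ is now played by $(u_1,u_2,u_3)$,
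so the new page is
\[ P_1=H\times T^{k-3},\qquad H:=\{u_1\geq 0,\ u_2=u_3=0\}\subset B. \]
The set $H$ is the union of the old pages over a closed hemisphere of
dimension $k-3$ with centre~$v_0$. Trivialising $q$ over this hemisphere,
we see that $H$ is obtained from $P\times D^{k-3}$ by collapsing
$\{x\}\times D^{k-3}$ to a point for each $x\in\Gamma$. So $H$ is
homeomorphic to $P\times D^{k-3}$, and there is a retraction
$r\co P_1\rightarrow P\times\{0\}$.

(a) The case $k=3$ provides a multiplicative right inverse
$\sigma_1\co H^*(P_1)\rightarrow H^*(B_1)$ of the restriction map. Let
$\iota\co B\rightarrow B_1$ be the inclusion of $B\times\{0\}$. Then
$\sigma:=\iota^*\sigma_1r^*$ satisfies $i^*\sigma=\id$, and
Lemma~\ref{lem:ring} applies.

(b) Set $B_0=\partial(P\times D^k)$. By the case $k=3$, the de~Rham
algebra of $B\times T^{k-3}$ is equivalent to that of
$\partial(P_1\times D^3)$, a manifold homeomorphic to
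$B_0\times T^{k-3}$. By (a), both $B$ and $B_0$ have vanishing first
cohomology, so their minimal models have no generators of degree one.
These models are therefore recovered from the isomorphic minimal models
of the two products by dividing out the ideal generated by the elements
of degree one.
\end{proof}

\section{Examples}
\label{section:examples}
\subsection{Cup products and spheres}
The theorem gives restrictions that make no reference to the page.

\begin{cor}
\label{cor:cup}
Suppose that $k\geq 3$ and $B\times T^k$ carries an invariant contact
structure. Then a product of classes of degree at most $k-1$ in $H^*(B)$
vanishes as soon as its total degree is at least $2p=\dim B-k+1$. In
particular, $a^p=0$ for all $a\in H^2(B)$, and $B$ is not symplectic.
\end{cor}

\begin{proof}
We have $H_c^0(\oP)=0$, so all classes of degree at most $k-1$ lie in the
subring $\sigma(H^*(P))$. Since $P$ is connected with nonempty boundary,
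this subring vanishes in degrees $\geq 2p$.
\end{proof}

\begin{cor}
If $B$ is a homology sphere and $k\geq 3$, the binding of any invariant
contact structure on $B\times T^k$ is a homology sphere.
\end{cor}

\begin{proof}
The map $i^*$ is onto, so $P$ is acyclic.
\end{proof}

This fails for $k=2$, as the quadric in the next subsection shows. It
also fails for smooth knotted fibrations. Multiplication of quaternions
or octonions defines such fibrations on $S^7$ and $S^{15}$, with $k=4$
and $k=8$, whose binding has two components.

\subsection{The bundle matters}
\label{subsection:bundle}
Let $l\geq 2$. On $\C^l\times\C^l$ consider the quadric
$g(z,w)=\sum z_jw_j$ and the standard radial Liouville form. Write
$\alpha_0$ for the restriction of this form to $S^{4l-1}$. We claim that
the Bourgeois form
\[ \alpha=\alpha_0+\mathrm{Re}(g)\,\rmd\theta_1+
\mathrm{Im}(g)\,\rmd\theta_2 \]
is a contact form on $S^{4l-1}\times T^2$, and check this with
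Lemma~\ref{lem:contact}. Away from the origin, $\{g=0\}$ is a regular
complex hypersurface tangent to the radial Liouville vector field. This
gives~(i). The argument of $g$ is a submersion by homogeneity. The map
$x\mapsto x/|g(x)|^{1/2}$ identifies each of its fibres in $S^{4l-1}$
with a smooth affine quadric, and it pulls the Liouville form back to
$\alpha_0/|g|$. This gives~(ii).

The free circle action $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$ on $S^{4l-1}$
preserves both $\alpha_0$ and~$g$. Conjugating $w$ shows that its
quotient is diffeomorphic to $\CP^{2l-1}$. So $\alpha$ is an invariant
contact form $\beta+\langle u,\psi\rangle$ on a principal $T^3$-bundle
over $\CP^{2l-1}$. Its binding is the quotient of $\{g=0,\ |z|=|w|\}$,
which is not empty. If we substitute $\rmd\theta$ for $\psi$ in $\alpha$
and $\rmd\alpha$, we get the pair
\[ \beta+\langle u,\rmd\theta\rangle,\qquad
\rmd\beta+\langle u,F\rangle+\sum\rmd u_i\wedge\rmd\theta_i. \]
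This is an invariant almost contact structure on the trivial bundle, with
the same map~$u$. On the other hand, the generator $a$ of
$H^2(\CP^{2l-1})$ has $a^p\neq 0$ for $p=2l-2$. With
Corollary~\ref{cor:cup} we conclude the following.

\begin{cor}
\label{cor:noh}
For $l\geq 2$, the trivial $T^3$-bundle over $\CP^{2l-1}$ carries no
invariant contact structure, although a nontrivial one does. The trivial
bundle does carry an invariant almost contact structure that induces a
knotted fibration with nonempty contact binding and symplectic
pages.\qed
\end{cor}

By Proposition~\ref{prop:two}, each $2$-dimensional subtorus of $T^3$
preserves some contact structure on $\CP^{2l-1}\times T^3$.

\subsection{Six-dimensional bases}
\label{subsection:six}
When the pages have dimension four, the ring structure also controls the
Pontryagin class.

\begin{cor}
Let $B$ be a closed, simply connected $6$-manifold with torsion-free
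homology. If $B\times T^3$ carries an invariant contact structure, then
$B$ is a (possibly empty) connected sum of linear $S^4$-bundles over
$S^2$ and copies of $S^3\times S^3$. For $b_3(B)=0$ this condition is
also sufficient.
\end{cor}

\begin{proof}
By Wall~\cite{wall66} and Jupp~\cite{jupp73}, $B$ is determined up to
diffeomorphism by $b_3$ and by $H^2(B;\Z)$ together with its cubic form,
$w_2$ and~$p_1$. The connected sums in the statement realise all systems
of invariants for which the cubic form and $p_1$ vanish. By
Corollary~\ref{cor:cup}, any product of two classes in $H^2(B;\Z)$ is
zero. It remains to show that $p_1(B)=0$, and for this we may use
rational coefficients.

Over $N$, the complex bundle $V$ of rank two is pulled back from
$\Gamma$, so it extends over~$B$, and $\partial_t$ extends as a nowhere
zero section near~$\Gamma$. On the compact manifold
$E:=B\setminus(\Gamma\cup\Int N)$ we have
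\[ TB\oplus\R\cong V\oplus q^*TS^2\oplus\R\cong V\oplus\R^3. \]
Along $\partial E=\Gamma\times S^2$ this isomorphism is the sum of the
identity on $T\Gamma$ and a map $S^2\rightarrow\mathrm{O}(4)$. As
$\pi_2(\mathrm{O}(4))=0$, it extends over~$B$. Hence
\[ p_1(B)=c_1(V)^2-2c_2(V)=-2c_2(V), \]
and $c_2(V)$ is the image of the Euler class $e\in H^4(E,\partial E)$ of
$V$ relative to~$\partial_t$.

Let $(a_r)$ be a homogeneous basis of $H^*(P)$. By the Leray--Hirsch
theorem, the classes $b_r=\sigma(a_r)|_E$ form a basis of $H^*(E)$ over
$H^*(S^2)$. Let $(b_r^{\vee})$ be the basis of $H^*(E,\partial E)$ dual
to it under the fibre integral~$q_!$. The class $e$ is the
self-intersection of the diagonal in $E\times_{S^2}E$, with one copy
pushed off the boundary along $-\partial_t$. Expanding the class of the
diagonal in dual bases, as in the proof of the Lefschetz formula, gives
$e=\sum\pm b_r^{\vee}b_r$. Any $x\in H^2(B)$ has the form $\sigma(a)$. So
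$b_rx=\sigma(a_ra)|_E$ is a rational combination of basis elements of
higher degree than~$b_r$, and
\[ q_!(ex)=\sum\pm q_!(b_r^{\vee}\,b_rx)=0. \]
Thus $p_1(B)$ pairs trivially with $H^2(B)$, and it vanishes.

For the converse, the disc bundles over $S^2$ of Euler numbers $-2$ and
$-3$ are Stein domains, and so are their boundary connected
sums~\cite{gomp98}. For such a sum $P$, the manifold
$\partial(P\times D^3)$ is the corresponding connected sum of trivial and
nontrivial $S^4$-bundles over~$S^2$. The empty sum is obtained from
$P=D^4$. Now apply Proposition~\ref{prop:model}.
\end{proof}

\subsection{Other actions and convex submanifolds}
Theorem~\ref{thm:main} applies in two situations where no principal
bundle is given in advance.

First, let $T^k$ act on a closed, connected contact manifold $M$ by
contactomorphisms, such that the orbit map is injective on
$H_1(\,\cdot\,;\R)$. Choose $k$ invariant closed $1$-forms with integral
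periods that are linearly independent on an orbit. They define a map
$M\rightarrow T^k$ that is equivariant with respect to a finite covering
$T^k\rightarrow T^k$. If $B$ is a component of a fibre, the action map
$B\times T^k\rightarrow M$ is an equivariant finite covering. So for
$k\geq 3$ the theorem describes the cohomology ring of a finite cover
of~$M$, whether or not the action is free.

Second, recall that a hypersurface is convex in the sense of
Giroux~\cite{giro91} if it is transverse to a contact vector field. Let
$B$ be a closed, connected submanifold of codimension $k$ in a contact
manifold, with normal bundle framed by $k$ commuting contact vector
fields. Their flows identify a neighbourhood of $B$ with
$B\times(-\varepsilon,\varepsilon)^k$, and the contact structure with the
kernel of a form $\beta+\langle u,\rmd\theta\rangle$. The same formula
defines a contact form on $B\times T^k$. Hence, for $k\geq 3$ and
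$\dim B>k$, such a submanifold has the cohomology ring of
$\partial(P\times D^k)$ for a Liouville domain~$P$, whatever the ambient
contact manifold.

\end{document}
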